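\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}
{\LARGE A weighted deletion approach to\\[1ex] induced planar subgraphs}\\[4ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a graph $G$, let $\pi(G)$ be the largest number of vertices in an induced planar subgraph of $G$. We prove that $\pi(G)\ge\sum_{v}\frac{4}{\deg(v)+4}$. In particular, $\pi(G)\ge\frac{4}{d+4}n$ if $G$ has $n$ vertices and average degree $d$. The constant $4$ in the numerator is best possible, and it replaces the constant $\frac{13}{4}$ obtained by Edwards and Farr [Improved upper bounds for planarization and series-parallelization of degree-bounded graphs, Electron. J. Combin. 19(2) (2012), P25]. The subgraph we find has pathwidth at most $3$ and can be computed in polynomial time.
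\end{abstract}

\section{Introduction}

Consider a graph $G=(V,E)$ with $n$ vertices, average degree $d$ and maximum degree $\Delta$. We call a set $S\subseteq V$ \emph{planar} if it induces a planar graph, and we write $\pi(G)$ for the largest cardinality of a planar set. Thus $n-\pi(G)$ vertices have to be removed in order to planarize $G$. Computing $\pi(G)$ is NP-hard \cite{LeYa}. The extremal problem asks for the counterpart for $\pi(G)$ of Tur\'an's bound $\frac{n}{d+1}$ and of the Caro-Wei bound $\sum_{v\in V}\frac{1}{\deg(v)+1}$ \cite{Caro,Wei} on the independence number.

Halld\'orsson and Lau \cite{HaLa} derived $\pi(G)\ge n/\lceil\frac{\Delta+1}{3}\rceil$ from a partition theorem of Lov\'asz \cite{Lov}. In their study of fragmentability, Edwards and Farr proved $\pi(G)\ge\frac{3}{\Delta+1}n$ for $\Delta\ge2$ \cite{EF1} and $\pi(G)\ge\frac{3}{d+1}n$ for $d\ge4$ \cite{EF2}. Later they improved this to $(\frac{13}{4}-o(1))\frac nd$ \cite{EF3}, which is, to our knowledge, the best bound so far for large $d$. Algorithms are studied in \cite{MoFa}, and bounds designed for very sparse graphs are given in \cite{BEZ}. On the other hand, a planar set contains at most four vertices of any clique, so disjoint copies of $K_{d+1}$ have $\pi(G)\le\frac{4}{d+1}n$. By a construction of Haxell, Pikhurko and Thomason \cite{HPT}, one cannot even guarantee more than $\frac{4}{d+2}n$ when $d$ is even. This left open where between $\frac{13}{4}$ and $4$ the right constant lies. We show that it is $4$ by proving, for every graph $G$, that
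$$\pi(G)\ \ge\ \sum_{v\in V}\frac{4}{\deg(v)+4}\ \ge\ \frac{4}{d+4}\,n .$$

Our starting point is the method of Caro and Hansberg \cite{CaHa} for the $k$-independence number. They observe that a bound of this shape does not decrease when a vertex of large degree is deleted, so that one may pass to a graph whose maximum degree is close to its average degree. We delete vertices fractionally, by means of a quadratic form of the type introduced by Motzkin and Straus \cite{MoSt}, and arrive at a weighted graph that is exactly regular. In such a graph, the loss caused by a further deletion can be expressed through the degrees of the deleted vertices. If the loss is large, some of these vertices have small degree, and we add them to our planar set.

All graphs are finite and simple. We write $n(G)$, $d(G)$ and $\Delta(G)$ for the order, the average degree and the maximum degree of $G$. The neighborhood of a vertex $v$ is $N(v)$, its degree is $\deg(v)$, and $G[S]$ is the subgraph induced by $S$. A graph has \emph{pathwidth} at most $k$ if there is a sequence of sets of at most $k+1$ vertices such that every edge lies in one of the sets and the sets containing any given vertex form a nonempty interval of the sequence.

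There are four more sections. In Section 2, we recall what the deletion method gives when it is applied directly, and we set up its fractional version. In Section 3, we build a planar set layer by layer, prove the main theorem and turn the proof into an algorithm. Section 4 contains upper bounds, which show that the constant remains $4$ in every larger class with an excluded minor. Section 5 lists some questions that remain open.

\section{The naive approach and its fractional version}

Let $\alpha_k(G)$ be the largest order of an induced subgraph of $G$ with maximum degree at most $k$. Deleting vertices of large degree and then applying Lov\'asz's partition theorem leads to the following result, from which Kogan \cite{Kog} later removed the ceiling.

\begin{thm}[Caro, Hansberg \cite{CaHa}]\label{CH}
Every graph $G$ of order $n$ satisfies $\alpha_k(G)\ge\frac{k+1}{\lceil d(G)\rceil+k+1}n$.
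\end{thm}

Graphs of maximum degree at most $2$ are planar, so we get a first bound.

\begin{cor}
Every graph $G$ of order $n$ satisfies $\pi(G)\ge\frac{3}{\lceil d(G)\rceil+3}n$.
\end{cor}

For $k=3$, Theorem \ref{CH} supplies about as many vertices as we want, but a graph of maximum degree $3$ can be far from planar. We therefore keep the deletion step and replace the partition. For our target $\frac{4n}{d+4}$, the deletion step of \cite{CaHa} reads as follows.

\begin{obs}\label{del}
Let $G$ have order $n\ge3$ and average degree $d$. If $\deg(v)\ge d+2$, then $\frac{4(n-1)}{d(G-v)+4}\ge\frac{4n}{d+4}$.
\end{obs}

\begin{proof}
We have $(n-1)(d(G-v)+4)=nd-2\deg(v)+4(n-1)\le(n-2)(d+4)$. The claim follows since $(n-1)^2\ge n(n-2)$.
\end{proof}

Repeated use of Observation \ref{del} brings the maximum degree to within $2$ of the average degree. We will need exact regularity, and for this reason we allow a vertex to be deleted in part.

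A \emph{weighting} of $G$ is a function $w:V\to[0,\infty)$, which we also regard as a column vector. We put
$$|w|=\sum_{v\in V}w(v),\qquad \supp(w)=\{v:w(v)>0\},\qquad \deg_w(v)=\sum_{u\in N(v)}w(u).$$
The weighted degree $\deg_w(v)$ is defined for every vertex, whether or not it lies in the support. Let $A$ be the adjacency matrix of $G$, let $B=I+\frac14A$, and define
$$\Phi(w)=2|w|-w^TBw .$$
Thus $(Bw)(v)=w(v)+\frac14\deg_w(v)$. Among the weightings that are constant on a nonempty set $U$ and zero elsewhere, the largest value of $\Phi$ is $\frac{4|U|}{d(G[U])+4}$. Hence Observation \ref{del} describes one particular way of increasing $\Phi$.

\begin{defi}
Let $U\subseteq V$. A weighting is \emph{optimal for $U$} if it maximizes $\Phi$ among all weightings whose support is contained in $U$. A weighting $w$ is \emph{balanced} if $(Bw)(v)=1$ for every $v\in\supp(w)$.
\end{defi}

A balanced weighting satisfies $w(v)\le1$ for all $v$, and $\Phi(w)=|w|$.

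\begin{lem}\label{opt}
For every $U\subseteq V$ there is a weighting that is optimal for $U$. Any such weighting $w$ is balanced and satisfies $(Bw)(v)\ge1$ for all $v\in U$.
\end{lem}

\begin{proof}
The function $\Phi$ is continuous, and on weightings it is at most $\sum_v(2w(v)-w(v)^2)$. So the maximum is attained. The partial derivative of $\Phi$ with respect to $w(v)$ is $2-2(Bw)(v)$. At a maximum, it is nonpositive for every $v\in U$ and it vanishes if $w(v)>0$.
\end{proof}

The next computation is the usual one by which the Caro-Wei bound is deduced from the Motzkin-Straus theorem.

\begin{lem}\label{start}
The weighting $w^*(v)=\frac{4}{\deg(v)+4}$ satisfies $\Phi(w^*)\ge|w^*|$. Consequently, $G$ has a balanced weighting $w$ with $|w|\ge\sum_{v\in V}\frac{4}{\deg(v)+4}$.
\end{lem}

\begin{proof}
Applying $2w^*(u)w^*(v)\le w^*(u)^2+w^*(v)^2$ to every edge $uv$, we get
$$(w^*)^TBw^*\le\sum_{v\in V}w^*(v)^2\Big(1+\frac{\deg(v)}4\Big)=|w^*|.$$
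So $\Phi(w^*)\ge|w^*|$. If $w$ is optimal for $V$, then $w$ is balanced and $|w|=\Phi(w)\ge\Phi(w^*)$.
\end{proof}

We now bound the weight that is lost when a set $Y$ is deleted and the rest is balanced again. The new weighting may differ from the old one everywhere, but only the vertices of $Y$ appear in the bound.

\begin{lem}\label{loss}
Let $w$ be a balanced weighting with support $W$, let $Y\subseteq W$, and let $w'$ be optimal for $W\setminus Y$. Then
$$|w|-|w'|\le\sum_{y\in Y}w(y)\Big(1-\frac{\deg_{w'}(y)}{4}\Big).$$
\end{lem}

\begin{proof}
Since $Bw$ equals $1$ on $W\supseteq\supp(w')$ and $B$ is symmetric,
$$|w'|=(w')^TBw=\sum_{v\in W}w(v)\,(Bw')(v).$$
For $v\in W\setminus Y$, Lemma \ref{opt} gives $(Bw')(v)\ge1$. For $y\in Y$, we have $w'(y)=0$ and so $(Bw')(y)=\frac14\deg_{w'}(y)$. Subtracting from $|w|=\sum_{v\in W}w(v)$ proves the lemma.
\end{proof}

\section{Deletions, layers and the lower bound on $\pi(G)$}

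The planar set will consist of small layers. Once a layer is chosen, we delete its neighbors and balance what remains. The next layer is then chosen among the neighbors just deleted. The resulting sets have the following structure.

\begin{defi}
A set $S\subseteq V$ is \emph{layered} if it is the union of pairwise disjoint, possibly empty sets $X_1,\ldots,X_t$ with the following properties.
\begin{itemize}
\item[(L1)] $|X_i|\le3$ for every $i$.
\item[(L2)] No edge joins $X_i$ and $X_j$ when $j\ge i+2$.
\item[(L3)] For every $i<t$, at most one vertex of $X_{i+1}$ has more than one neighbor in $X_i$.
\end{itemize}
\end{defi}

\begin{lem}\label{planar}
If $S$ is layered, then $G[S]$ is planar and has pathwidth at most $3$.
\end{lem}

\begin{proof}
We may assume that $\ell=|S|\ge2$. List the vertices of $S$ as $v_1,\ldots,v_\ell$, layer by layer, beginning each layer with the exceptional vertex of (L3) if there is one. Let $R_j$ be the set of those vertices among $v_1,\ldots,v_{j-1}$ that have a neighbor among $v_{j+1},\ldots,v_\ell$.

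We claim that $|R_j|\le2$. Let $v_j\in X_i$, and suppose that $a$ vertices of $X_i$ come before $v_j$ and $b$ come after it, so that $a+b\le2$. By (L2), a vertex of $R_j\setminus X_i$ lies in $X_{i-1}$ and is adjacent to one of the $b$ later vertices of $X_i$. Each of these has at most one neighbor in $X_{i-1}$. Hence $|R_j|\le a+b\le2$.

By definition, the set $R_j\cup\{v_j\}$ contains $R_{j+1}$ as well as all earlier neighbors of $v_{j+1}$. Therefore the sets $R_j\cup\{v_j,v_{j+1}\}$, $1\le j<\ell$, show that the pathwidth is at most $3$.

To prove planarity, draw a triangle on $v_1$ and two auxiliary vertices. Suppose that we have a plane graph containing $G[\{v_1,\ldots,v_j\}]$, with a triangular face whose corners include $R_j\cup\{v_j\}$. Place $v_{j+1}$ in this face and join it to the three corners. This provides all edges from $v_{j+1}$ to earlier vertices. As $R_{j+1}$ consists of at most two of the corners, one of the three new faces has all of $R_{j+1}\cup\{v_{j+1}\}$ among its corners. By induction, $G[S]$ is a subgraph of a plane graph.
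\end{proof}

A layer whose weighted degrees add up to $D$ will be charged
$$g(D)=\max\Big\{0,\ \frac D2-1\Big\}$$
in advance for the deletion of its neighbors. The following numerical lemma shows that the next layer can pay for the rest of the loss and for its own charge. In the application, $m(y)$ counts the neighbors of $y$ in the current layer and $s(y)$ is the factor $1-\frac14\deg_{w'}(y)$ of Lemma \ref{loss}.

\begin{lem}\label{select}
Let $Y$ be a finite set. For each $y\in Y$, let $w(y)\in(0,1]$ and $s(y)\le1$ be real numbers and let $m(y)\ge1$ be an integer. Suppose that $D=\sum_{y\in Y}m(y)w(y)\le4$. Then there is a set $X\subseteq Y$ such that, with $D'=4\sum_{y\in X}(1-s(y))$, we have:
\begin{itemize}
\item[(1)] $|X|\le3$, and $m(y)\ge2$ for at most one $y\in X$;
\item[(2)] $D'\le4$;
\item[(3)] $\sum_{y\in Y}w(y)s(y)\le |X|+g(D)-g(D')$.
\end{itemize}
\end{lem}

\begin{proof}
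If $s(y)\le0$ for all $y$, take $X=\emptyset$. Otherwise, let $y_1,\ldots,y_p$ be the elements with $s(y)>0$, ordered so that the ratios $r_i=s(y_i)/m(y_i)$ are nonincreasing. Put $r_i=0$ for $i>p$ and $\sigma_k=r_1+\cdots+r_k$. For $i\le p$, we have $r_i\le s(y_i)\le1$, and $r_i>\frac12$ forces $m(y_i)=1$. Let
$$Q=\sum_{y\in Y}w(y)s(y)-g(D).$$

We will take $X=\{y_1,\ldots,y_k\}$ for some $k\in\{1,2,3\}$ with $r_k>0$. Then $D'\le4(k-\sigma_k)$, and hence $k-g(D')\ge\min\{k,\,2\sigma_k-k+1\}$. So it suffices to choose $k$ such that
\begin{equation}\label{goal}
r_k>0,\qquad r_i>\tfrac12\ \text{ for } i<k,\qquad \sigma_k\ge k-1,\qquad Q\le\min\{k,\,2\sigma_k-k+1\}.
\end{equation}

We first estimate $Q$. Let $\rho\ge0$. If $D\le2$, then $\rho D-g(D)\le2\rho$. If $2\le D\le4$, then $\rho D-g(D)=2\rho+(D-2)(\rho-\frac12)$. In both cases $\rho D-g(D)\le2\rho+\max\{0,2\rho-1\}$. Since $\sum_{y\in Y}w(y)s(y)\le\sum_{i\le p}m(y_i)w(y_i)r_i$, it follows that
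\begin{equation}\label{level}
Q\le2\rho+\max\{0,2\rho-1\}+\sum_{i:\,r_i>\rho}m(y_i)w(y_i)(r_i-\rho).
\end{equation}
Recall that $m(y_i)w(y_i)\le1$ whenever $r_i>\frac12$. Setting $\rho=r_2$ and $\rho=r_3$, we obtain
\begin{align}
Q&\le\sigma_2+\max\{0,2r_2-1\}\qquad\text{if } r_1>\tfrac12,\label{two}\\
Q&\le\sigma_2+\max\{0,2r_3-1\}\qquad\text{if } r_2>\tfrac12.\label{three}
\end{align}
There are four cases.

\medskip\noindent
\emph{Case 1: $r_1\le\frac12$.} With $\rho=r_1$, inequality (\ref{level}) gives $Q\le2r_1=\min\{1,2\sigma_1\}$. So (\ref{goal}) holds for $k=1$.

\medskip\noindent
\emph{Case 2: $r_1>\frac12$ and $\sigma_2\le1$.} Here $r_2<\frac12$, and (\ref{two}) gives $Q\le\sigma_2\le1=\min\{1,2\sigma_1\}$. Again (\ref{goal}) holds for $k=1$.

\medskip\noindent
\emph{Case 3: $\sigma_2>1$ and $Q\le2$.} Now $r_1>\frac12$ and $r_2>0$. Both $0$ and $2r_2-1$ are at most $\sigma_2-1$, so (\ref{two}) gives $Q\le2\sigma_2-1$. Thus (\ref{goal}) holds for $k=2$.

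\medskip\noindent
\emph{Case 4: $\sigma_2>1$ and $Q>2$.} We have $r_1>\frac12$ and $Q>2\ge\sigma_2$. So (\ref{two}) implies $r_2>\frac12$, and then (\ref{three}) implies $r_3>\frac12$. Using $r_3\le1$, we get
$$2<Q\le\sigma_2+2r_3-1\le\sigma_3 .$$
Hence $2<\sigma_3\le3$ and $Q\le\sigma_3\le\min\{3,\,2\sigma_3-2\}$. Thus (\ref{goal}) holds for $k=3$.
\end{proof}

With these lemmas, any balanced weighting can be converted into a layered set without loss.

\begin{thm}\label{round}
If $w$ is a balanced weighting of a graph $G$, then $G$ has a layered set $S$ with $|S|\ge|w|$.
\end{thm}

\begin{proof}
We construct sets $X_0,X_1,\ldots$ and balanced weightings $w_0,w_1,\ldots$, with supports $W_0\supsetneq W_1\supsetneq\cdots$, such that
$$D_i=\sum_{x\in X_i}\deg_{w_i}(x)\le4$$
for every $i$. We begin with $X_0=\emptyset$ and $w_0=w$, so that $D_0=0$.

Suppose that $X_i$ and $w_i$ are given. If $W_i=\emptyset$, we stop and put $t=i$. Otherwise, we define a nonempty set $Y\subseteq W_i$ as follows.
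\begin{itemize}
\item[(a)] If some vertex of $W_i$ has a neighbor in $X_i$, let $Y$ be the set of all such vertices, and let $m(y)=|N(y)\cap X_i|$ for $y\in Y$.
\item[(b)] If not, let $Y$ consist of one arbitrary vertex $y\in W_i$, and let $m(y)=1$.
\end{itemize}
Put $D=\sum_{y\in Y}m(y)w_i(y)$. In case (a), double counting gives $D=D_i$. In case (b), we have $D\le1$ and $D_i=0$. So in both cases $D\le4$ and $g(D)=g(D_i)$.

Let $w_{i+1}$ be optimal for $W_i\setminus Y$. It is balanced by Lemma \ref{opt}. Apply Lemma \ref{select} to $Y$, with the weights $w_i(y)$ and with $s(y)=1-\frac14\deg_{w_{i+1}}(y)$, and let $X_{i+1}$ be the resulting set. The number $D'$ of that lemma equals $D_{i+1}$, so $D_{i+1}\le4$ and the construction can continue. Moreover, Lemmas \ref{loss} and \ref{select}(3) yield
\begin{equation}\label{step}
|w_i|-|w_{i+1}|\le\sum_{y\in Y}w_i(y)s(y)\le|X_{i+1}|+g(D_i)-g(D_{i+1}).
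\end{equation}

The supports decrease strictly, so the construction stops after at most $n(G)$ steps. Let $S=X_1\cup\cdots\cup X_t$. The sets $X_i$ are pairwise disjoint, because $X_{i+1}\subseteq W_i\setminus W_{i+1}$. Summing (\ref{step}) over $0\le i<t$ and using $|w_t|=0$ and $g(D_0)=0$, we obtain $|w|\le|S|-g(D_t)\le|S|$.

It remains to check that $S$ is layered. Properties (L1) and (L3) follow from Lemma \ref{select}(1). By the choice of $Y$, no vertex of $W_{i+1}$ has a neighbor in $X_i$. Since $X_j\subseteq W_{j-1}\subseteq W_{i+1}$ for $j\ge i+2$, property (L2) holds as well.
\end{proof}

Our main result follows.

\begin{thm}\label{main}
Let $G=(V,E)$ be a graph of order $n$. Then:
\begin{itemize}
\item[(1)] $G$ has an induced planar subgraph of pathwidth at most $3$ with at least $\sum_{v\in V}\frac{4}{\deg(v)+4}$ vertices.
\item[(2)] $\pi(G)\ge\sum_{v\in V}\frac{4}{\deg(v)+4}\ge\frac{4}{d(G)+4}n$.
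\item[(3)] For every integer $q\ge2$, $G$ has an induced planar subgraph with at least $(1-\frac1q)\frac{4}{d(G)+4}n$ vertices, all of whose components have order at most $3(q-1)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Apply Theorem \ref{round} to the balanced weighting of Lemma \ref{start}, and then use Lemma \ref{planar}.

\noindent
(2) This follows from (1) and the convexity of $x\mapsto\frac{4}{x+4}$ on $[0,\infty)$.

\noindent
(3) Group the layers of the set found in (1) according to their index modulo $q$, and discard a group with the fewest vertices. By (L2), each remaining component lies within $q-1$ consecutive layers.
\end{proof}

Neither occurrence of $4$ in the bound $\frac{4}{d+4}n$ can be improved. Large cliques show that no bound $\frac{a}{d+b}n$ with $a>4$ holds for all graphs, and edgeless graphs show that $a=4$ requires $b\ge4$.

The proof uses global maxima of $\Phi$, which need not be a concave function. To obtain an efficient algorithm, we first delete vertices until it becomes concave. We write $B[U]$ for the principal submatrix of $B$ indexed by $U$.

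\medskip\noindent
{\bf Algorithm 1}\\[1ex]
INPUT: a graph $G$.
\begin{itemize}
\item[(1)] Set $w:=w^*$.
\item[(2)] Set $U:=\supp(w)$. If $B[U]$ is positive definite, GO TO (3). Otherwise find a vector $z\ne0$ that vanishes outside $U$ and satisfies $z^TBz\le0$. Replace $w$ by an endpoint of the segment $\{w+\lambda z:\lambda\in\mathbb R,\ w+\lambda z\ge0\}$ at which $\Phi$ is largest, and repeat (2).
\item[(3)] Compute the weighting $w_0$ that is optimal for $U$. Starting from $w_0$, construct the layered set $S$ as in the proof of Theorem \ref{round}.
\end{itemize}
OUTPUT: $S$

\medskip
The matrix $B$ has nonnegative entries and a positive diagonal, so the vector $z$ in step (2) has entries of both signs and the segment is bounded. On this segment $\Phi$ is convex. Hence each repetition of (2) removes a vertex from the support without decreasing $\Phi$, and the output satisfies $|S|\ge|w_0|=\Phi(w_0)\ge\Phi(w^*)\ge|w^*|$.

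The vector $z$ is obtained from $B[U]$ by symmetric Gaussian elimination. Each update applies a linear map $w\mapsto w-\frac{w(v)}{z(v)}z$ with rational coefficients of polynomial size, and there are fewer than $n$ updates. In step (3), at most $n+1$ optimal weightings are computed, all for subsets of $U$. These are convex quadratic programs with rational data, which can be solved exactly in polynomial time \cite{KTK}. So Algorithm 1 runs in polynomial time.

\section{Upper bounds and other classes with an excluded minor}

We now compare Theorem \ref{main} with the known constructions. It is convenient to do this for a general class of graphs.

\begin{defi}
For a class $\C$ of graphs, let $\alpha_\C(G)$ be the largest order of an induced subgraph of $G$ that belongs to $\C$. For an integer $d\ge0$, let
$$f(\C,d)=\inf\left\{\frac{\alpha_\C(G)}{n(G)}: d(G)\le d\right\}.$$
\end{defi}

We need two classical results. The planar case of the second one is due to Lipton and Tarjan \cite{LiTa}.

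\begin{thm}[Erd\H os, Sachs \cite{ErSa}]\label{girth}
For all integers $r\ge2$ and $k\ge1$, there is an $r$-regular graph of girth greater than $k$.
\end{thm}

\begin{thm}[Alon, Seymour, Thomas \cite{AST}]\label{sep}
For every graph $H$ and every $\varepsilon>0$, there is an integer $k$ with the following property. Every graph of order $s$ without an $H$-minor has a set of at most $\varepsilon s$ vertices whose removal leaves only components of order at most $k$.
\end{thm}

The upper bounds below come from line graphs of regular graphs of large girth. These graphs were used for partitions by Alon, Ding, Oporowski and Vertigan \cite{ADOV} and for fragmentability by Haxell, Pikhurko and Thomason \cite{HPT}. We include the short argument; what is new is the lower bound that matches it.

\begin{thm}\label{upper}
Let $H$ be a graph, and let $\C$ be a class of graphs without an $H$-minor that contains all planar graphs of pathwidth at most $3$. Then:
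\begin{itemize}
\item[(1)] For even $d\ge2$, $\frac{4}{d+4}\le f(\C,d)\le\frac{4}{d+2}$.
\item[(2)] For odd $d\ge3$, $\frac{4}{d+4}\le f(\C,d)\le\frac{4(d+2)}{(d+1)(d+3)}$.
\item[(3)] $f(\C,d)=\frac4d-\Theta\big(\frac1{d^2}\big)$ as $d\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
The lower bounds follow from Theorem \ref{main}. For the upper bounds, we may assume that $\C$ consists of all graphs without an $H$-minor. Fix $0<\varepsilon<1$ and take $k$ from Theorem \ref{sep}.

\noindent
(1) Let $r=\frac d2+1$, let $F$ be an $r$-regular graph of girth greater than $k$, and let $G_d$ be its line graph. Then $G_d$ is $d$-regular and $n(F)=\frac{4}{d+2}n(G_d)$. Suppose that $G_d[S]\in\C$. By Theorem \ref{sep}, there is a set $S'\subseteq S$ with $|S'|\ge(1-\varepsilon)|S|$ such that the components of $G_d[S']$ have order at most $k$. Viewed as a set of edges of $F$, the set $S'$ contains no cycle, since a cycle would give a connected subgraph of $G_d[S']$ with more than $k$ vertices. Thus $|S'|<n(F)$, and
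$$\frac{\alpha_\C(G_d)}{n(G_d)}\le\frac{1}{1-\varepsilon}\cdot\frac{4}{d+2}.$$
Letting $\varepsilon\to0$ proves (1).

\noindent
(2) Let $G$ be the disjoint union of $n(G_{d+1})$ copies of $G_{d-1}$ and $n(G_{d-1})$ copies of $G_{d+1}$. Half of the vertices of $G$ lie in copies of each kind. Hence $d(G)=d$ and
$$\frac{\alpha_\C(G)}{n(G)}\le\frac1{1-\varepsilon}\left(\frac{2}{d+1}+\frac{2}{d+3}\right)=\frac1{1-\varepsilon}\cdot\frac{4(d+2)}{(d+1)(d+3)}.$$
Again we let $\varepsilon\to0$.

\noindent
(3) This is immediate from (1) and (2).
\end{proof}

Theorem \ref{upper} applies to the planar graphs, to the graphs embeddable in any fixed surface, to the graphs without a $K_t$-minor for any $t\ge5$, and to the graphs of treewidth or pathwidth at most $k$ for any $k\ge3$. The value $3$ cannot be lowered here, because an induced subgraph of treewidth at most $2$ contains at most three vertices of any clique.

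The \emph{coefficient of fragmentability} of a class \cite{EF1} is the infimum of the numbers $\varepsilon$ such that every member can be broken into components of bounded order by removing at most an $\varepsilon$-fraction of its vertices. For the graphs of maximum degree at most $d$, Theorem \ref{main}(3) shows that this coefficient is at most $\frac{d}{d+4}$. The lower bound from \cite{HPT} for even $d$ is $\frac{d-2}{d+2}$.

\section{Open problems}

Let $\mathcal P$ be the class of planar graphs. The table shows the interval that Theorem \ref{upper} leaves for $f(\mathcal P,d)$ for a few values of $d$. For small $d$, the lower bounds of \cite{BEZ,EF2,EF3} are better than ours; the ratio $\frac4{d+4}$ exceeds $\frac{13}{4(d+1)}$ exactly when $d>12$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$d$ & lower bound & upper bound\\ \hline
$14$ & $2/9$ & $1/4$\\ \hline
$20$ & $1/6$ & $2/11$\\ \hline
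$30$ & $2/17$ & $1/8$\\ \hline
$50$ & $2/27$ & $1/13$\\ \hline
$100$ & $1/26$ & $2/51$\\ \hline
\end{tabular}
\end{center}

\begin{prob}
Is $f(\mathcal P,d)$ equal to the upper bound of Theorem \ref{upper} for all sufficiently large $d$?
\end{prob}

That upper bound is, for both parities of $d$, exactly twice the least possible ratio $\alpha_1(G)/n(G)$ for graphs with $d(G)\le d$, which was determined in \cite{CaHa}.

Lov\'asz's theorem partitions every graph into $\lceil\frac{\Delta+1}{4}\rceil$ induced subgraphs of maximum degree at most $3$. Our method produces a single planar set of about the average size of these parts.

\begin{prob}
Is there a constant $c$ such that the vertex set of every graph $G$ can be partitioned into at most $\frac{\Delta(G)}{4}+c$ planar sets?
\end{prob}

A positive answer would imply a positive answer to the following question.

\begin{prob}
Is there a constant $c$ such that, for every graph $G$ and every assignment of nonnegative values to its vertices, some planar set carries at least a fraction $\frac{4}{\Delta(G)+c}$ of the total value?
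\end{prob}

\end{document}
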